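\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Vol}{\operatorname{vol}}

\title[A short proof of Quantum Ergodicity for point scatterers]
{A short proof of Quantum Ergodicity for Point Scatterers on the Square Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kurlberg and Uebersch\"ar that a full
density subsequence of the new eigenfunctions of a point scatterer on the
square torus equidistributes in phase space, for weak and strong coupling
alike. We bound each matrix element by a sum over the integers in the spectral
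gap containing the eigenvalue. Since the gaps are disjoint, the theorem then
follows from a first moment estimate. The argument needs no information on the
spacings or the typical multiplicities of the Laplace eigenvalues, and it
reproves equidistribution in position along the way.
\end{abstract}

\maketitle

\section{Introduction}

Adding a delta potential to the Laplacian on a flat surface leaves almost every
classical trajectory unchanged, but it has a marked effect on the
eigenfunctions. Since the work of \v{S}eba \cite{Seba}, such point scatterers
have served as a test case for quantum systems lying between integrability and
chaos.

On a two-dimensional flat torus, Rudnick and Uebersch\"ar \cite{RU} showed that
almost all of the eigenfunctions created by the scatterer equidistribute in
position. For the square torus, Kurlberg and Uebersch\"ar \cite{KU} proved that
they equidistribute in phase space, and Yesha \cite{Y1} obtained the
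corresponding result for the cubic three-torus. On the square torus there are
sparse subsequences which localize in momentum \cite{KR,KLR}, so an exceptional
set must be allowed. The purpose of this paper is to give a simpler proof of
the theorem of \cite{KU}.

\subsection{Spectrum of the point scatterer}
Let $\T^2=\R^2/2\pi\Z^2$ and fix $x_0\in\T^2$. The eigenvalues of $-\Delta$
form the set $S=\{0,1,2,4,5,\dots\}$ of sums of two squares, and $n\in S$ has
multiplicity $r_2(n)=\#\{\xi\in\Z^2:|\xi|^2=n\}$. We write
$S(X)=S\cap[1,X]$, and say that $S'\subset S$ has \emph{full density} if
$|S'\cap[1,X]|\sim|S(X)|$. For nonzero $m\in S$ let $m_-$ be the preceding
element of $S$. A sequence $\Lambda$ \emph{interlaces} with $S$ if it has
exactly one term $\lambda_m$ in each gap $(m_-,m)$.

The formal operator $-\Delta+\alpha\delta_{x_0}$ is given meaning by a
one-parameter family of self-adjoint extensions; see \cite{RU}. Apart from the
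Laplace eigenfunctions vanishing at $x_0$, a nontrivial extension has ``new''
eigenfunctions. Their eigenvalues $\lambda$ interlace with $S$, and they are
the Green's functions
\begin{equation}\label{green}
G_\lambda(x)=(\Delta+\lambda)^{-1}\delta_{x_0}
=-\frac1{4\pi^2}\sum_{\xi\in\Z^2}
\frac{e^{i\langle\xi,x-x_0\rangle}}{|\xi|^2-\lambda}.
\end{equation}
The extension may be kept fixed (weak coupling) or varied with the energy
(strong coupling). We use only \eqref{green} and interlacing, so both cases are
covered.

\subsection{Main Result}
For $\lambda\notin S$ put $g_\lambda=G_\lambda/\|G_\lambda\|_2$. For an
observable $a\in C^\infty(S^*\T^2)$ let $\Op(a)$ be its quantization, which we
take from \cite{KU} and recall in Section~\ref{quant}.

\begin{thm}[Kurlberg--Uebersch\"ar]\label{QE}
There is a full density subset $S'\subset S$ such that, for every sequence
$\Lambda=\{\lambda_m\}$ interlacing with $S$ and every
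$a\in C^\infty(S^*\T^2)$,
\[
\lim_{\substack{m\to\infty\\ m\in S'}}
\langle\Op(a)g_{\lambda_m},g_{\lambda_m}\rangle
=\int_{S^*\T^2}a(x,\phi)\,\frac{dx\,d\phi}{\Vol(S^*\T^2)}.
\]
\end{thm}

The proof in \cite{KU} imposes nine conditions on $m$ and its neighbors in $S$.
These are verified using Rieger's sieve bound for pairs of sums of two squares,
the normal order of $r_2$, and a mean square estimate for exponential sums.
Position dependent observables are handled by quoting \cite{RU}, whose proof
uses a remainder exponent below $1/3$ in the circle problem.

We replace all of this by a first moment estimate, which rests on two
observations. First, the Fourier coefficients of $g_\lambda$ obey a bound that
is \emph{linear} in the length of the gap containing $\lambda$, and which may be
centered at any integer of that gap. A sum over gaps thus becomes a sum over
integers, however irregular the gaps are. Second, the mass of $g_\lambda$ on a
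Laplace eigenspace is at most $1$, and so is at most its own square root. This
both preserves the linearity and gains a factor $r_2(n)^{-1/2}$, which is enough
to win because $\sqrt2/\pi<1/2$. We quote only three classical results, stated
in Section~\ref{NT}: Landau's count of $S$, Hecke's theorem on angles of
Gaussian primes, and a standard upper bound for sums of multiplicative
functions.

Several ingredients are borrowed. The reduction to Fourier modes, and the use of
Hecke's theorem to control the sums $w_k$ below, follow \cite{KU}. For the
mixed modes, the idea of truncating to an annulus and counting lattice points in
a strip is from \cite{RU}; see also \cite{Y2}. Proposition~\ref{mean} is a minor
variant of an estimate of Erd\H{o}s and Hall \cite{EH} (see also \cite{KK,Dias}),
and is proved by their method. The summation over gaps is in the spirit of the
Marcinkiewicz integral \cite[Ch.~I]{Stein}, and the extraction of $S'$ is the
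lemma of Koopman and von Neumann \cite{KvN}.

\section{The matrix elements}

\subsection{Quantization of observables}\label{quant}
Identify $S^*\T^2$ with $\T^2\times S^1$ and expand
$a=\sum_{\zeta\in\Z^2,\,k\in\Z}\hat a(\zeta,k)e_{\zeta,k}$, where
$e_{\zeta,k}(x,\phi)=e^{i\langle\zeta,x\rangle+ik\phi}$. As $a$ is smooth,
$\sum|\hat a(\zeta,k)|<\infty$. Put $u(\xi)=(\xi_1+i\xi_2)/|\xi|$ for
$\xi\neq0$, and $u(0)=1$. The quantization is defined by
\[
\Op(e_{\zeta,k})\,e^{i\langle\xi,x\rangle}
=u(\xi)^k e^{i\langle\xi+\zeta,x\rangle},
\qquad
\Op(a)=\sum_{\zeta,k}\hat a(\zeta,k)\Op(e_{\zeta,k}).
\]
Each $\Op(e_{\zeta,k})$ is unitary, and $\Op(e_{0,0})$ is the identity. For
nonzero $m\in S$ set
\[
D_{\zeta,k}(m)=\sup_{m_-<\lambda<m}
|\langle\Op(e_{\zeta,k})g_\lambda,g_\lambda\rangle|\le1.
\]
We shall show that $D_{\zeta,k}$ has mean zero over $S$ when
$(\zeta,k)\ne(0,0)$.

By \eqref{green}, the coefficient of $g_\lambda$ at the unit vector
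$e^{i\langle\xi,x\rangle}/2\pi$ has modulus $b_\lambda(|\xi|^2)$, where
\begin{equation}\label{bdef}
b_\lambda(n)=\frac1{|n-\lambda|}
\Big(\sum_{l\in S}\frac{r_2(l)}{(l-\lambda)^2}\Big)^{-1/2},
\qquad \sum_{n\in S}r_2(n)b_\lambda(n)^2=1.
\end{equation}
Here and below, $n$ ranges over $S$.

\subsection{Summation over the gaps}
For nonzero $m\in S$ let $I_m=\Z\cap(m_-,m]$ and $h_m=|I_m|=m-m_-\ge1$. The sets
$I_m$ with $m\in S(X)$ are disjoint subsets of $[1,X]$. Hence, if $\Phi\geq0$,
averaging over $t\in I_m$ and summing over $m$ shows that
\begin{equation}\label{gaps}
\begin{gathered}
D(m)\le h_m\Phi(t)\ \text{ for all } m\in S(X),\ t\in I_m\\
\Longrightarrow\quad
\sum_{m\in S(X)}D(m)\le\sum_{1\le t\le X}\Phi(t).
\end{gathered}
\end{equation}
The next lemma supplies bounds of this form.

\begin{lem}\label{key}
If $m_-<\lambda<m$ and $t\in I_m$, then for all $n\in S$,
\[
b_\lambda(n)\le\frac{3h_m}{1+|n-t|}.
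\]
\end{lem}

\begin{proof}
Let $d$ be the distance from $\lambda$ to $S$, so that $d\le h_m$ and
$d\le|n-\lambda|$. The sum over $l$ in \eqref{bdef} is at least $d^{-2}$, so
$b_\lambda(n)\le d/|n-\lambda|$. Since $1+|n-t|\le|n-\lambda|+2h_m$, we get
$(1+|n-t|)\,b_\lambda(n)\le d+2h_m\le3h_m$.
\end{proof}

From now on $X$ is large and $L=(\log X)^2$. Put
\[
E(t)=\Big(\sum_{|n-t|>L}\frac{r_2(n)}{(n-t)^2}\Big)^{1/2}.
\]
By Lemma~\ref{key}, for $m_-<\lambda<m$ and $t\in I_m$,
\begin{equation}\label{tail}
\Big(\sum_{|n-t|>L}r_2(n)b_\lambda(n)^2\Big)^{1/2}\le3h_mE(t).
\end{equation}
Summing first over $t$, and noting that $n-t\ge n/2$ when $n>2X$, we find
\[
\sum_{1\le t\le X}E(t)^2\ll
\frac1L\sum_{n\le2X}r_2(n)+X\sum_{|\xi|^2>2X}\frac1{|\xi|^4}\ll\frac XL.
\]
Thus, by Cauchy--Schwarz,
\begin{equation}\label{tailmean}
\sum_{1\le t\le X}E(t)\ll\frac X{\log X}.
\end{equation}

\subsection{Mixed modes}

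\begin{prop}\label{mixed}
If $\zeta\neq0$, then $\sum_{m\in S(X)}D_{\zeta,k}(m)\ll X/\log X$.
\end{prop}

\begin{proof}
Let $A_t=\{\xi\in\Z^2:||\xi|^2-t|\le L\}$, and let $B$ be the set of integers
$t\in[1,X]$ such that $A_t$ contains both $\xi$ and $\xi+\zeta$ for some $\xi$.
Any such $\xi$ satisfies
\[
|\xi|^2\le2X,\qquad \big|2\langle\xi,\zeta\rangle+|\zeta|^2\big|\le2L.
\]
If, say, $\zeta_1\ne0$, there are $O(\sqrt X)$ choices for $\xi_2$, and then
$O(L)$ choices for $\xi_1$. Each $\xi$ lies in $A_t$ for at most $2L+1$ values
of $t$, so $|B|\ll L^2\sqrt X$.

Let $m\in S(X)$, $m_-<\lambda<m$ and $t\in I_m$. We have
\[
|\langle\Op(e_{\zeta,k})g_\lambda,g_\lambda\rangle|
\le\sum_{\xi\in\Z^2}b_\lambda(|\xi|^2)\,b_\lambda(|\xi+\zeta|^2).
\]
If $t\notin B$, then every term has $\xi\notin A_t$ or $\xi+\zeta\notin A_t$. By
Cauchy--Schwarz, \eqref{bdef} and \eqref{tail}, each of these two ranges
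contributes at most $3h_mE(t)$. If $t\in B$ we use $D_{\zeta,k}(m)\le1\le h_m$.
In both cases
\[
D_{\zeta,k}(m)\le h_m\big(6E(t)+\mathbf 1_B(t)\big),
\]
and the result follows from \eqref{gaps} and \eqref{tailmean}.
\end{proof}

\section{Pure momentum observables}

For $\zeta=0$ the matrix element is
\begin{equation}\label{pure}
\langle\Op(e_{0,k})g_\lambda,g_\lambda\rangle
=\sum_{n\in S}w_k(n)b_\lambda(n)^2,
\qquad w_k(n)=\sum_{|\xi|^2=n}u(\xi)^k.
\end{equation}

\begin{prop}\label{momentum}
For fixed $k\ne0$,
\[
\sum_{m\in S(X)}D_{0,k}(m)\le X(\log X)^{\sqrt2/\pi-1+o(1)}.
\]
\end{prop}

\subsection{A preliminary result}
Put $f_k(n)=|w_k(n)|/\sqrt{r_2(n)}$ for $n\in S$. We need one estimate for this
function, which is proved in Section~\ref{NT}.

\begin{prop}\label{mean}
For fixed $k\ne0$, we have
$\sum_{n\le X}f_k(n)\le X(\log X)^{\sqrt2/\pi-1+o(1)}$.
\end{prop}

\subsection{Proof of Proposition \ref{momentum}}
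Let $m\in S(X)$, $m_-<\lambda<m$ and $t\in I_m$. Since
$|w_k(n)|\le r_2(n)$, the terms of \eqref{pure} with $|n-t|>L$ contribute at
most $\sum_{|n-t|>L}r_2(n)b_\lambda(n)^2$. This sum is at most $1$, hence at
most its square root, hence at most $3h_mE(t)$ by \eqref{tail}. For the
remaining terms, $\sqrt{r_2(n)}\,b_\lambda(n)\le1$ and Lemma~\ref{key} give
\[
|w_k(n)|\,b_\lambda(n)^2\le f_k(n)\,b_\lambda(n)
\le\frac{3h_mf_k(n)}{1+|n-t|}.
\]
Therefore
\begin{equation}\label{pointwise}
D_{0,k}(m)\le3h_m\Big(E(t)+\sum_{|n-t|\le L}\frac{f_k(n)}{1+|n-t|}\Big).
\end{equation}
Apply \eqref{gaps} and \eqref{tailmean}, and interchange the sums over $t$ and
$n$. This yields
\[
\sum_{m\in S(X)}D_{0,k}(m)\ll\frac X{\log X}+(\log L)\sum_{n\le2X}f_k(n).
\]
As $\log L=2\log\log X$, Proposition~\ref{mean} completes the proof. \qed

\begin{remark}
Theorem~\ref{QE} asks for no rate of decay, but the argument provides one. The
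sum over $l$ in \eqref{bdef} is in fact at least $\rho_m/d^2$, where
$\rho_m=\min(r_2(m_-),r_2(m))$. So Lemma~\ref{key} and \eqref{pointwise} gain a
factor $\rho_m^{-1/2}$, and Proposition~\ref{momentum} holds for
$\rho_m^{1/2}D_{0,k}(m)$. If one also invokes the normal order
$r_2(m)=(\log m)^{(\log2)/2+o(1)}$ from \cite{KU}, Markov's inequality gives
$D_{0,k}(m)\le(\log m)^{-\kappa+o(1)}$ for almost all $m\in S$, with
$\kappa=\frac12-\frac{\sqrt2}\pi+\frac{\log2}4=0.223\ldots$ The exponent in
\cite[Proposition~3.1]{KU} is $0.096\ldots$ This remark is not used below.
\end{remark}

\section{Proof of Theorem \ref{QE}}

By Landau's theorem (Theorem~\ref{landau}), $|S(X)|\gg X(\log X)^{-1/2}$. Since
$\sqrt2/\pi<1/2$, Propositions~\ref{mixed} and~\ref{momentum} show that the
average of $D_{\zeta,k}$ over $S(X)$ tends to zero for each
$(\zeta,k)\ne(0,0)$. Put
\[
D(m)=\sum_{(\zeta,k)\ne(0,0)}2^{-|\zeta|-|k|}D_{\zeta,k}(m),
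\qquad
M(X)=\frac1{|S(X)|}\sum_{m\in S(X)}D(m).
\]
As $0\le D_{\zeta,k}\le1$, dominated convergence gives $M(X)\to0$. Hence
$\eta(X)=1/X+\sup_{Y\ge X}M(Y)$ is positive and decreases to zero. Define
\[
S'=\{m\in S\setminus\{0\}:D(m)\le\sqrt{\eta(m)}\},
\]
a set which depends on neither $\Lambda$ nor $a$. Every $m\in S(X)\setminus S'$
has $D(m)>\sqrt{\eta(X)}$, so
\[
\frac{|S(X)\setminus S'|}{|S(X)|}\le\frac{M(X)}{\sqrt{\eta(X)}}
\le\sqrt{\eta(X)}\to0.
\]
Thus $S'$ has full density, and $D_{\zeta,k}(m)\to0$ along $S'$ for every
$(\zeta,k)\ne(0,0)$. For any interlacing sequence and any smooth $a$,
\[
|\langle\Op(a)g_{\lambda_m},g_{\lambda_m}\rangle-\hat a(0,0)|
\le\sum_{(\zeta,k)\ne(0,0)}|\hat a(\zeta,k)|\,D_{\zeta,k}(m).
\]
The right side tends to zero along $S'$, again by dominated convergence. Since
$\hat a(0,0)$ is the mean of $a$ over $S^*\T^2$, the theorem follows. \qed

\section{Number theoretic background}\label{NT}

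\subsection{Three classical results}
Throughout, $p$ denotes a prime. For $p\equiv1\pmod4$ write $p=A^2+B^2$ with
integers $0<B<A$, and let $\theta_p=\arctan(B/A)\in(0,\pi/4)$.

\begin{thm}[Landau {\cite[\S183]{Landau}}]\label{landau}
There is a constant $c>0$ such that $|S(X)|\sim cX/\sqrt{\log X}$.
\end{thm}

\begin{thm}[Hecke \cite{Hecke}]\label{hecke}
For every continuous function $\psi$ on $[0,\pi/4]$,
\[
\sum_{\substack{p\le X\\ p\equiv1\ (4)}}\psi(\theta_p)
=\Big(\frac4\pi\int_0^{\pi/4}\psi(\theta)\,d\theta+o(1)\Big)\frac X{2\log X}.
\]
\end{thm}

\begin{thm}[Halberstam--Richert \cite{HR}; see also {\cite[Ch.~III.3]{Ten}}]
\label{hr}
If $F$ is multiplicative and $0\le F(p^\nu)\le\nu+1$ for all prime powers
$p^\nu$, then
\[
\sum_{1\le j\le X}F(j)\ll\frac X{\log X}
\exp\Big(\sum_{p\le X}\frac{F(p)}p\Big).
\]
\end{thm}

\subsection{Proof of Proposition \ref{mean}}
The term $f_k(0)=1$ is negligible. If $4\nmid k$, then rotation by a right angle
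shows that $w_k(n)=0$ for $n\ge1$, and we are done.

Suppose that $4\mid k$. For nonzero $z\in\Z[i]$, the number $(z/|z|)^k$ depends
only on the ideal $(z)$, and $w_k(n)/4$ is its sum over the ideals of norm $n$.
By unique factorization, $w_k/4$ and $r_2/4=w_0/4$ are multiplicative. Hence so
is the function
\[
F=\frac{f_k}2=\frac{|w_k/4|}{\sqrt{r_2/4}},
\]
extended by zero outside $S$. It satisfies
$F(p^\nu)\le\sqrt{r_2(p^\nu)/4}\le\sqrt{\nu+1}$, and $F(p)=0$ for
$p\equiv3\pmod4$. For $p\equiv1\pmod4$ the ideals of norm $p$ are $(A\pm iB)$,
so $F(p)=\sqrt2\,|\cos k\theta_p|$.

Since $4\mid k$ and $k\neq0$, the mean of $|\cos k\theta|$ over $[0,\pi/4]$ is
$2/\pi$. Theorem~\ref{hecke} gives
$\sum_{p\le X}F(p)\sim\frac{\sqrt2}\pi X/\log X$, and so by partial summation
\[
\sum_{p\le X}\frac{F(p)}p=\Big(\frac{\sqrt2}\pi+o(1)\Big)\log\log X.
\]
The proposition now follows from Theorem~\ref{hr}. \qed

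\begin{thebibliography}{99}

\bibitem{Dias} D.~Dias, \emph{The angular distribution of integral ideal numbers
with a fixed norm in quadratic extensions}, arXiv:1404.6271.

\bibitem{EH} P.~Erd\H{o}s and R.~R.~Hall, \emph{On the angular distribution of
Gaussian integers with fixed norm}, Discrete Math. 200 (1999), 87--94.

\bibitem{HR} H.~Halberstam and H.-E.~Richert, \emph{On a result of R.~R.~Hall},
J. Number Theory 11 (1979), 76--89.

\bibitem{Hecke} E.~Hecke, \emph{Eine neue Art von Zetafunktionen und ihre
Beziehungen zur Verteilung der Primzahlen.~II}, Math. Z. 6 (1920), 11--51.

\bibitem{KK} I.~K\'atai and I.~K\"ornyei, \emph{On the distribution of lattice
points on circles}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 19 (1976),
87--91.

\bibitem{KvN} B.~O.~Koopman and J.~von Neumann, \emph{Dynamical systems of
continuous spectra}, Proc. Nat. Acad. Sci. U.S.A. 18 (1932), 255--263.

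\bibitem{KLR} P.~Kurlberg, S.~Lester and L.~Rosenzweig, \emph{Superscars for
arithmetic point scatterers II}, arXiv:1910.04262.

\bibitem{KR} P.~Kurlberg and L.~Rosenzweig, \emph{Scarred eigenstates for
arithmetic toral point scatterers}, arXiv:1508.02978.

\bibitem{KU} P.~Kurlberg and H.~Uebersch\"ar, \emph{Quantum ergodicity for point
scatterers on arithmetic tori}, Geom. Funct. Anal. 24 (2014), 1565--1590;
arXiv:1311.1396.

\bibitem{Landau} E.~Landau, \emph{Handbuch der Lehre von der Verteilung der
Primzahlen}, Teubner, Leipzig, 1909.

\bibitem{RU} Z.~Rudnick and H.~Uebersch\"ar, \emph{Statistics of wave functions
for a point scatterer on the torus}, Comm. Math. Phys. 316 (2012), 763--782.

\bibitem{Seba} P.~\v{S}eba, \emph{Wave chaos in singular quantum billiard},
Phys. Rev. Lett. 64 (1990), 1855--1858.

\bibitem{Stein} E.~M.~Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

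\bibitem{Ten} G.~Tenenbaum, \emph{Introduction to Analytic and Probabilistic
Number Theory}, 3rd ed., American Mathematical Society, 2015.

\bibitem{Y1} N.~Yesha, \emph{Quantum ergodicity for a point scatterer on the
three-dimensional torus}, arXiv:1305.5952.

\bibitem{Y2} N.~Yesha, \emph{Small scale equidistribution for a point scatterer
on the torus}, arXiv:1905.02413.

\end{thebibliography}

\end{document}
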